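\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{fact}{Fact}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{exa}[Theorem]{Example}

\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\north}{\mathsf{n}}
\newcommand{\south}{\mathsf{s}}
\newcommand{\east}{\mathsf{e}}
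\newcommand{\west}{\mathsf{w}}

\begin{document}

\title[The existence of adjunctions is highly undecidable]{The existence of adjunctions between finitely generated varieties is highly undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint functor, Contextual translation, Category equivalence, Finite-valued logic, Quasi-primal algebra, Tiling problem, Undecidability}

\begin{abstract}
We prove that the existence of a non-trivial right adjoint from a finitely generated variety to that of Boolean algebras is a $\Sigma^1_1$-complete problem, and so is the translatability of classical logic into a given finite-valued logic. The same construction shows that no algorithm recognizes the quasi-primal algebras that are categorically equivalent to an expansion of a Boolean algebra.
\end{abstract}

\maketitle

This paper determines how hard it is to tell whether classical logic can be translated into a given finite-valued logic. Translations are understood in the sense of Moraschini \cite{Mo18}, who showed that right adjoint functors between quasi-varieties correspond to \emph{contextual translations} between their equational consequences. The translations of G\"odel and Kolmogorov are of this kind, and further instances are studied in \cite{Al23,WWZ26}. This correspondence, like Freyd's description of right adjoints by coalgebras \cite{Fr66}, tells us what an adjunction looks like once it is given, but not whether there is one. For a number of classical varieties the latter question has been answered by explicit classifications \cite{Be08,BH96}. For category equivalence between finitely generated varieties it has a uniform answer, since Bergman and Berman \cite{BB98} turned McKenzie's description of category equivalence \cite{Mc96} into an algorithm.

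We prove that nothing similar is possible for adjunctions. The set of finite algebras $\A$ for which there is a non-trivial right adjoint from the variety generated by $\A$ to that of Boolean algebras is $\Sigma^1_1$-complete (Theorem \ref{Thm:Main}). Thus it cannot be described by any arithmetical, or even hyperarithmetical, condition. If only finite translations are allowed, the problem becomes $\Sigma^0_1$-complete. Both results hold already for expansions of modular ortholattices that generate semisimple arithmetical varieties. Moreover, classical logic can be replaced by any consistent superintuitionistic or normal modal logic (Corollary \ref{Cor:Sources}).

Our second theorem concerns the proposal, due to Raftery and recorded in \cite{Mo18}, of using category equivalence as a notion of equivalence between logics. Although the category equivalence of two finite algebras is decidable, it is undecidable whether a given quasi-primal algebra is equivalent to \emph{some} expansion of a Boolean algebra (Theorem \ref{Thm:Equivalence}). In other words, one cannot recognize the finite-valued logics that are, up to equivalence, classical logic with additional connectives.

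The proofs rest on the fact that a right adjoint into Boolean algebras turns a finite diagram of embeddings into a diagram of surjections between possibly infinite sets. We design finite diagrams that force these sets to contain a tiling of a half-plane. The main obstacle is that the shifts of the plane have infinite order, so they cannot be arrows of a finite category. We recover them instead from permutations of order two and three. The closest earlier results known to us are those of Steinberg \cite{St03} and of Bridson and Wilton \cite{BW17} on the extension of partial permutations, and that of Hirsch and Hodkinson \cite{HH01}, who used tilings to show that the representability of finite relation algebras is undecidable. None of them concerns adjunctions or category equivalence. The proof of Theorem \ref{Thm:Realization} adapts standard techniques from natural duality theory \cite{CD98}.

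\section{Algebraic and combinatorial preliminaries}

Our background references are \cite{BS81} for universal algebra and \cite{AR94} for category theory. Finite algebras have finite type and are presented by their tables. We write $\VVV(\A)$ and $\QQQ(\A)$ for the variety and the quasi-variety generated by $\A$, and $\BA$ for the variety of Boolean algebras. A natural number $n$ is identified with $\{0,\dots,n-1\}$. The following is the semantic form of \cite[Definition 3.2]{Mo18}.

\begin{Definition}
Let $\mathsf X$ and $\mathsf Y$ be quasi-varieties and $\kappa>0$ a cardinal. Let $\Theta$ be a set of equations of $\mathsf Y$ in the variables $x^i$ ($i<\kappa$). Let $\btau$ assign to every $n$-ary symbol $f$ of $\mathsf X$ a sequence $\langle\btau(f)_i:i<\kappa\rangle$ of terms of $\mathsf Y$ in the variables $x^i_j$ ($i<\kappa$, $1\leq j\leq n$). The pair $\langle\btau,\Theta\rangle$ is a \emph{contextual translation} of $\mathsf X$ into $\mathsf Y$ if, for every $\B\in\mathsf Y$, the set of solutions of $\Theta$ in $B^\kappa$ is closed under the operations $\btau(f)$, and the resulting algebra $\Theta(\B)$ belongs to $\mathsf X$. It is \emph{finite} if $\kappa$ and $\Theta$ are finite, and \emph{non-trivial} if some $\Theta(\B)$ is non-trivial.
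\end{Definition}

If $\mathsf Y=\ISP(\mathsf K)$, it is enough to check the condition for $\B\in\mathsf K$. A translation of $\BA$ is non-trivial exactly when $\mathsf Y\nvDash\btau(0)_i\approx\btau(1)_i$ for some $i$. In this case it also reflects consequence, because some $\Theta(\B)$ contains the two-element Boolean algebra. A right adjoint is \emph{non-trivial} if one of its values is, and \emph{finitary} if it preserves directed colimits.

\begin{Theorem}[{\cite[Theorems 3.5, 4.3, 5.1 and Lemma 5.4]{Mo18}}]\label{Thm:Mo}
Up to natural isomorphism, the non-trivial right adjoints $\mathsf Y\to\mathsf X$ between quasi-varieties are the functors $\B\mapsto\Theta(\B)$ induced by the non-trivial contextual translations of $\mathsf X$ into $\mathsf Y$. The finitary ones are those induced by finite translations.
\end{Theorem}

Orthomodular lattices form an arithmetical variety, in which $(x\land y)\lor(x'\land y')=1$ holds exactly when $x=y$ \cite{Ka83}. Hence, if $\A$ is a finite expansion of an orthomodular lattice, the logic of the matrix $\langle\A,\{1\}\rangle$ is algebraizable \cite{BP89} with equivalent algebraic semantics $\QQQ(\A)$. We will use the ortholattices in which every element other than $0$ and $1$ is an atom. These are modular, and we call them \emph{flat}.

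We denote by $\A^d$ the expansion of $\A$ with the ternary discriminator. If $\A$ is finite, then $\A^d$ is quasi-primal. The subalgebras of $\A^d$, and the embeddings between them, are the same as for $\A$.

\begin{Theorem}[see \cite{Be98,Gi96}]\label{Thm:Gierz}
Let $\A$ and $\B$ be quasi-primal algebras with two distinct constants. If their categories of subalgebras and embeddings are equivalent, then so are $\VVV(\A)$ and $\VVV(\B)$.
\end{Theorem}

Indeed, the finite members of $\VVV(\A)$ are the finite products of subalgebras of $\A$, and a homomorphism from such a product to a subalgebra of $\A$ is a projection followed by an embedding. Moreover, $\VVV(\A)$ is the completion of its finite part under directed colimits.

\begin{Theorem}[{see \cite[Chapter VI]{Jo82}}]\label{Thm:Stone}
The functor $I\mapsto 2^I$ is a dual equivalence between $\Set$ and the category of topological Boolean algebras whose underlying space is a Stone space.
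\end{Theorem}

A \emph{tile set} is a finite set $T$ with four maps $\north,\south,\east,\west$ defined on it. A \emph{tiling} of a subset of $\ZZ^2$ is a map $\ell$ from that subset to $T$ such that $\east\ell(m,n)=\west\ell(m+1,n)$ and $\north\ell(m,n)=\south\ell(m,n+1)$ whenever both sides are defined. A tiling of $\ZZ^2$ is \emph{periodic} if it is periodic both horizontally and vertically.

\begin{Theorem}\label{Thm:Tilings}\leavevmode
\begin{enumerate}[\normalfont 1.]
\item \textup{(Harel \cite{Ha85})} It is $\Sigma^1_1$-complete to decide, given a tile set $T_0$ and $t_0\in T_0$, whether there is a tiling of $\omega\times\omega$ in which $t_0$ occurs infinitely often in the column $\{0\}\times\omega$.
\item \textup{(Gurevich and Koryakov \cite{GK72})} It is $\Sigma^0_1$-complete to decide whether a tile set has a periodic tiling.
\end{enumerate}
\end{Theorem}

\section{The basic construction}

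In this section we associate a finite algebra with certain finite categories of sets. The sets themselves may be infinite. They will be invisible in the algebra, but a translation of $\BA$ will recover them.

\begin{Definition}\label{Def:System}
A \emph{quotient system} is a category $\CC$ with finitely many arrows, whose objects are non-empty sets and whose arrows are surjective maps, such that:
\begin{enumerate}[1.]
\item Any two arrows with the same domain have a pushout in $\Set$ whose legs belong to $\CC$.
\item Any two parallel arrows have a coequalizer in $\Set$ that belongs to $\CC$.
\item No arrow between distinct objects is bijective.
\item The sets $1$ and $2$ are objects, the transposition of $2$ is an arrow, and every object has an arrow to $1$.
\end{enumerate}
A \emph{root} is an object with an arrow to every object. The objects other than $1$ and $2$ are called \emph{ordinary}.
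\end{Definition}

The arrows from an object to itself form a finite monoid of surjections, and hence a group. So the existence of a non-bijective arrow defines a strict partial order on the objects. Furthermore, if two arrows $u,v$ have the same domain and $\ker u\subseteq\ker v$, then $v=wu$ for an arrow $w$, because one leg of their pushout is bijective.

\begin{exa}[\textsf{Colour Sets}]\label{Exa:Colours}
For $N\geq2$, the sets $1,2,\dots,N$ with all the surjections between them form a quotient system. We call its objects \emph{colour sets}.\qed
\end{exa}

Larger systems will be built one object at a time.

\begin{Lemma}\label{Lem:Adjoin}
Let $\CC$ be a quotient system, $Z$ a new set, and $\sigma$ a permutation of $Z$ of order at most $3$. Let $\Phi$ be a finite non-empty set of non-injective surjections from $Z$ onto objects of $\CC$. Suppose that:
\begin{enumerate}[\normalfont (a)]
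\item For all $u,v\in\Phi$ and all $j$, the maps $u$ and $v\sigma^j$ have a pushout with legs in $\CC$.
\item If $\sigma\neq\id$, the orbits of $\sigma$ are the fibres of $wu$ for some $u\in\Phi$ and $w\in\CC$.
\end{enumerate}
Then adding to $\CC$ the object $Z$, the powers of $\sigma$, and the maps $wu\sigma^j$ with $u\in\Phi$ and $w\in\CC$ yields a quotient system.
\end{Lemma}

\begin{proof}
Conditions 3 and 4 are clear. A pushout along a power of $\sigma$ is trivial, and the other new pushouts are obtained by pasting those in (a) with pushouts in $\CC$. Since $\sigma$ has order $1$ or prime order, (b) provides the coequalizer of two distinct powers of $\sigma$. Finally, let $u,v\colon Z\to Y$ be arrows with $Y$ in $\CC$. Let $s,t$ be the legs of their pushout, and $e$ a coequalizer of $s$ and $t$. Then $esu=etv=esv$. If $hu=hv$, then $h=ks=kt$ for some $k$, and $k$ factors through $e$. Hence $es$ is a coequalizer of $u$ and $v$.
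\end{proof}

For the rest of the section, fix a quotient system $\CC$ with a root $\Omega$. We consider two contravariant functors from $\CC$ to Stone spaces. The first is $P(X)=2^X$, with the product topology. The second assigns to $X$ the finite set $S(X)$ consisting of
\begin{itemize}
\item the constant maps $0,1\colon X\to2$ and the arrows $X\to2$;
\item the pairs $\langle u,0\rangle$ and $\langle u,1\rangle$, where $u$ is an arrow from $X$ to an ordinary object.
\end{itemize}
In both cases an arrow $v$ acts by precomposition, and we denote the resulting injection by $v^*$. The set $P(X)$ is a Boolean algebra. We make $S(X)$ a flat ortholattice by complementing maps into $2$ pointwise and setting $\langle u,i\rangle'=\langle u,1-i\rangle$. Every $v^*$ is then an ortholattice embedding. Notice that $S(1)=P(1)=2$ and $S(2)=P(2)=2\times2$.

Let $D$ be one of the functors $P^n$ or $S^n$, with $n\geq1$. Then $D$ turns the pushouts and coequalizers of Definition \ref{Def:System} into pullbacks and equalizers. This is clear for $P$. For $S$ it holds because a map through which an arrow factors along another arrow is itself an arrow. An element of $D(X)$ is \emph{primitive} if it is not in the image of $v^*$ for any non-bijective arrow $v$. Two elements are \emph{conjugate} if they belong to the same $D(X)$ and an automorphism of $X$ sends one to the other. We have:
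\begin{enumerate}[(P1)]
\item Every element has the form $v^*y$ with $y$ primitive.
\item If $y$ is primitive and $w^*y$ is in the image of $v^*$, then $w$ factors through $v$.
\item If $y$ is primitive and $v^*y=w^*y$ for parallel arrows $v,w$, then $v=w$.
\end{enumerate}
Here (P1) follows by induction on objects. For (P2), the element $y$ comes from the pushout of $w$ and $v$, so the corresponding leg is bijective. The same argument with the coequalizer gives (P3). Every $S(X)$ has a primitive element, namely $\langle\id,0\rangle$, $\id$ or $0$, according as $X$ is ordinary, $2$ or $1$.

Now let $E=S$, or let $E=P$ in case $\Omega$ is finite, so that every $E(X)$ is finite. An \emph{admissible map} $r\colon D\to E$ is a natural transformation with continuous components such that $r_2=r_1\times r_1$ under the identifications $D(2)=D(1)^2$ and $E(2)=E(1)^2$.

\begin{Lemma}\label{Lem:Extension}
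Let $x_i\in D(X_i)$, for $i<k$, be pairwise non-conjugate primitive elements with $X_i$ ordinary, and let $a_i\in E(X_i)$. Every map $r_1\colon D(1)\to E(1)$ extends to an admissible map $r$ such that $r(x_i)=a_i$ for all $i<k$.
\end{Lemma}

\begin{proof}
Put $r_2=r_1\times r_1$, and define $r$ on the ordinary objects $X$ by induction. On the non-primitive elements of $D(X)$ we set $r(v^*y)=v^*r(y)$. This is well defined, since two representations of the same element come from a common one over the pushout. The resulting map commutes with the automorphisms of $X$. It is continuous, because the finitely many $v^*$ are closed embeddings. By (P3) we may extend it equivariantly to the conjugates of those $x_i$ that lie in $D(X)$, with $r(x_i)=a_i$.

We now have a continuous map from a closed subset of the Stone space $D(X)$ to a finite set. It extends to a continuous $r'\colon D(X)\to E(X)$. The set
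\[
O=\{x\in D(X): r'(\sigma^*x)=\sigma^*r'(x)\text{ for every automorphism $\sigma$ of }X\}
\]
is clopen, invariant under automorphisms, and contains that closed subset. Let $r$ be $r'$ on $O$ and $0$ elsewhere.
\end{proof}

In particular, suppose that two primitive elements are non-conjugate and that one of them lies over an ordinary object. Then some admissible map sends one to $0$ and the other to $1$.

\begin{Definition}
Let $m=|E(\Omega)|+1$. We denote by $\bm E_X$ the expansion of the ortholattice $E(X)$ with the $X$-components of all admissible maps $E^m\to E$. We set $\A(\CC)=\bm S_\Omega$.
\end{Definition}

These algebras are finite and of the same finite type. Every $v^*$ is an embedding, and $\bm E_2=\bm E_1\times\bm E_1$. Admissible maps of arity less than $m$ are term operations, by the addition of dummy variables.

\begin{Lemma}\label{Lem:Structure}
The assignment $v\mapsto v^*$ is a bijection from the arrows $X\to Y$ to the embeddings $\bm E_Y\to\bm E_X$. Every subalgebra of $\bm E_X$ is the image of some $v^*$, and $\bm E_X$ is simple for $X\neq2$.
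\end{Lemma}

\begin{proof}
A primitive tuple in $E(Y)^k$, with $k\leq m$, generates $\bm E_Y$. This follows from Lemma \ref{Lem:Extension} if $Y$ is ordinary, and is obvious otherwise. Applying (P1) to a tuple that lists a subalgebra of $\bm E_X$, we see that this subalgebra is the image of some $v^*$.

Let $y$ be a tuple of length $m-1$ that lists $E(Y)$. It is primitive, since $v^*$ is not surjective unless $v$ is bijective. So $v\mapsto v^*$ is injective by (P3). For surjectivity, it now suffices to consider an isomorphism $h\colon\bm E_Y\to\bm E_Z$. If $Y,Z\in\{1,2\}$, then $h$ is the identity or the exchange of the two factors. Otherwise, no operation sends one of the primitive tuples $y$, $h(y)$ to $0$ and the other to $1$, so they are conjugate. Thus $h=\sigma^*$ for an automorphism $\sigma$.

Finally, let $Y$ be ordinary and let $a,b\in E(Y)$ be distinct. The primitive tuples $\langle y,a\rangle$ and $\langle y,b\rangle$ are non-conjugate by (P3). Hence the congruence generated by $\langle a,b\rangle$ contains $\langle0,1\rangle$, and is total.
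\end{proof}

By J\'onsson's Lemma, it follows that $\VVV(\A(\CC))=\ISP(\A(\CC))$.

\begin{Theorem}\label{Thm:Realization}
Let $\CC$ be a quotient system with root $\Omega$, and let $\A=\A(\CC)$.
\begin{enumerate}[\normalfont 1.]
\item There is a contextual translation $\langle\btau,\Theta\rangle$ of $\BA$ into $\VVV(\A)$ such that $\Theta(\A)\cong2^\Omega$. It can be chosen finite if $\Omega$ is finite.
\item If $\Omega$ is finite, then $\VVV(\A^d)$ is equivalent to a variety of expansions of Boolean algebras.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part 2 follows from Theorem \ref{Thm:Gierz}. Indeed, by Lemma \ref{Lem:Structure} the categories of subalgebras and embeddings of $\bm S_\Omega^d$ and $\bm P_\Omega^d$ are both equivalent to $\CC^{\mathrm{op}}$.

For part 1, let $\bm R_n$ be the algebra of admissible maps $P^n\to S$, with pointwise operations. Such a map is determined by its $\Omega$-component, so $\bm R_n$ embeds into a power of $\A$. Every $x\in P(X)^n$ gives an evaluation homomorphism $\ev_x\colon\bm R_n\to\bm S_X$, and $\ev_{v^*x}=v^*\ev_x$. A \emph{point} is a primitive element of some $P(X)^n$ with $X\neq2$. By (P1) and admissibility, every $\ker\ev_x$ is the intersection of the kernels of the evaluations at one or two points.

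\begin{fact}\label{Fact:Separation}
If $y\in P(Y)$ is primitive, then $\ev_y\colon\bm R_1\to\bm S_Y$ is surjective. Moreover, $\bm R_1$ separates the elements of every $P(X)$.
\end{fact}

The first claim is Lemma \ref{Lem:Extension} if $Y$ is ordinary. Otherwise, an admissible $r$ with $r_1=\id$ sends $y$ to a generator of $\bm S_Y$. For the second claim, consider distinct elements $v^*y$ and $w^*z$ with $y\in P(Y)$ and $z\in P(Z)$ primitive. If $Y,Z\in\{1,2\}$, any $r$ with $r_1=\id$ separates them. So let $Y$ be ordinary. If $y$ and $z$ are non-conjugate, we can send one to $0$ and the other to $1$. If they are conjugate, we may assume $y=z$ and $v\neq w$, and we take $r$ with $r(y)=\langle\id,0\rangle$.

\begin{fact}\label{Fact:Evaluation}
The map $x\mapsto\ev_x$ is a bijection from $P(\Omega)$ to $\hom(\bm R_1,\A)$.
\end{fact}

It is injective by Fact \ref{Fact:Separation}. By Lemma \ref{Lem:Structure} and the equality $\bm S_2=\bm S_1^2$, it remains to show that every surjective homomorphism $h\colon\bm R_1\to\bm S_Y$ with $Y\neq2$ is an evaluation. The kernel $\theta$ of $h$ is a maximal congruence, so it is meet-prime by congruence distributivity.

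Suppose that for every $x\in P(\Omega)$ there is a pair $\langle r,s\rangle\notin\theta$ with $r(x)=s(x)$. The set where $r$ and $s$ agree is open. By compactness, there are finitely many pairs outside $\theta$ whose sets of agreement cover $P(\Omega)$. The congruences generated by these pairs intersect to the identity, which contradicts the primeness of $\theta$. Hence $\ker\ev_x\subseteq\theta$ for some $x$, and then $\ker\ev_z\subseteq\theta$ for some point $z$. As $\ev_z$ has a simple image, the two kernels coincide. By Lemma \ref{Lem:Structure}, $h=\sigma^*\ev_z=\ev_{\sigma^*z}$ for an automorphism $\sigma$.

\begin{fact}\label{Fact:Generation}
The algebra $\bm R_n$ is generated by the maps $r\circ\pr_j$, where $r\in R_1$ and $\pr_j\colon P^n\to P$ is a projection.
\end{fact}

Let $\bm R'$ be the subalgebra that these maps generate, and let $x\in P(X)^n$ be a point. Then $\ev_x(\bm R')$ is the image of some $v^*$. Write a component of $x$ as $x_j=w^*y$ with $y\in P(Y)$ primitive. By Fact \ref{Fact:Separation}, the image of $v^*$ contains $w^*S(Y)$. So $w$ factors through $v$, by (P2) applied to a primitive element of $S(Y)$. As this holds for every $j$ and $x$ is primitive, $v$ is bijective. Thus $\ev_x$ maps $\bm R'$ onto the simple algebra $\bm S_X$.

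If the evaluations at two points $x,z$ have the same kernel on $\bm R'$, then $\ev_z=\ev_{\sigma^*x}$ on $\bm R'$ for some automorphism $\sigma$. In this case $z=\sigma^*x$ by Fact \ref{Fact:Separation}. So non-conjugate points give distinct maximal congruences of $\bm R'$. Since the variety is arithmetical, the Chinese Remainder Theorem shows that any $r\in R_n$ agrees with a member of $R'$ on any given finite set of points.

In particular, for all $x,z\in P(\Omega)^n$ some $t_{x,z}\in R'$ agrees with $r$ at $x$ and $z$, and hence on a neighbourhood of both. Fix $x$. By compactness, a finite join $t_x$ of maps $t_{x,z}$ is above $r$ everywhere and equal to $r$ near $x$. By compactness again, a finite meet of maps $t_x$ equals $r$. Thus $r\in R'$.

\smallskip
We can now define the translation, using variables $x^r$ indexed by $r\in R_1$. Let $\Theta$ consist of the equations $f(x^{r_1},\dots,x^{r_k})\approx x^{f(r_1,\dots,r_k)}$, for the basic operations $f$ of $\bm R_1$. Its solutions in $\A$ are the homomorphisms $\bm R_1\to\A$. If $f$ is a Boolean operation of arity $n\geq1$ and $r\in R_1$, then $r\circ f\in R_n$. By Fact \ref{Fact:Generation}, $r\circ f$ is the value of a term at some maps $s\circ\pr_j$. Let $\btau(f)_r$ be this term, with $x^s_j$ in place of $s\circ\pr_j$. For a constant $c\in\{0,1\}$, let $\btau(c)_r$ be the constant $r_1(c)$.

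By construction, the bijection of Fact \ref{Fact:Evaluation} is an isomorphism from the Boolean algebra $2^\Omega$ onto $\Theta(\A)$. Since $\VVV(\A)=\ISP(\A)$, the pair $\langle\btau,\Theta\rangle$ is a contextual translation. If $\Omega$ is finite, then so are $R_1$ and $\Theta$.
\end{proof}

\section{From tilings to right adjoints}

Our next task is to describe tilings by a finite diagram that fits inside a quotient system of bounded size.

\begin{Definition}
A \emph{marked tile set} is a tile set $T$ with a distinguished tile $t_*$ and two surjections $\varepsilon,\chi\colon T\to2$, such that $\north(T)=\south(T)$ and
\[
\east(t)=\west(t')\ \Longrightarrow\ \varepsilon(t)\neq\varepsilon(t'),\qquad
\north(t)=\south(t')\ \Longrightarrow\ \varepsilon(t)=\varepsilon(t').
\]
We call $\varepsilon(t)$ the \emph{parity} of $t$, and say that $t$ is \emph{marked} if $\chi(t)=1$. A tiling of $\ZZ^2$ or of $\ZZ\times\omega$ is \emph{good} if every row contains a marked tile.
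\end{Definition}

Fix a marked tile set $T$, and take as colour sets $1,\dots,N$ with $N=2|T|$. We identify each of the sets $T$, $H_i$, $C$, $C\times2$ and $M$ below with the colour set of the same size. We need the following surjections, where $i,k\in2$:
\begin{itemize}
\item $e_i\colon T\to H_i$, where $e_i(t)$ is $\east(t)$ if $\varepsilon(t)=i$ and $\west(t)$ otherwise, and $H_i$ is the set of these values;
\item $\north,\south\colon T\to C$, where $C=\north(T)$;
\item $b\colon C\times2\to C$, where $b(x,1)=x$ and $b(x,0)=\south(t_*)$;
\item $d_k\colon3\to2$, where $d_k(0)=k$ and $d_k(1)=d_k(2)=1-k$;
\item the projections $\pr_1,\pr_2$ of $C\times2$ and of $M=\{\langle0,0\rangle,\langle0,1\rangle,\langle1,1\rangle\}$;
\item the cyclic successor $s_n\colon n\to n$, for $n\in\{2,3\}$.
\end{itemize}

Consider a functor from the colour sets and their surjections to some category. We use the same names for these objects and arrows as for their images. An \emph{$n$-fold copy} of an object $Y$ is an object $Z$ with arrows $\sigma\colon Z\to Z$, $p\colon Z\to Y$ and $c\colon Z\to n$ such that $\sigma^n=\id$, $c\sigma=s_nc$, and $p$ is a coequalizer of $\sigma$ and $\id$. In $\Set$, the typical example is $Y\times n$ with $\sigma=\id\times s_n$ and its two projections.

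\begin{Definition}\label{Def:Diagram}
A \emph{$T$-diagram} in a category consists of such a functor, under which $n\to1$ is a coequalizer of $s_n$ and $\id$ for $n\in\{2,3\}$, together with the following data. All arrows must be epimorphisms, and the letters $\sigma,p,c,q$ are local to each copy.
\begin{enumerate}
\item[(G)] A pushout square formed by $\pi_i\colon V\to W_i$ and $\rho_i\colon W_i\to R$ ($i\in2$), with diagonal $\rho\colon V\to R$. Arrows $\ell\colon V\to T$ and $\eta_i\colon W_i\to H_i$ such that $\eta_i\pi_i=e_i\ell$.
\item[(S)] $2$-fold copies $\langle\hat V,\sigma,p,c\rangle$ of $V$ and $\langle\hat W_i,\sigma_i,p_i,c_i\rangle$ of $W_i$. Arrows $\hat\pi_i\colon\hat V\to\hat W_i$, $q\colon\hat V\to V$, $q_i\colon\hat W_i\to W_i$ and $\nu\colon\hat V\to C\times2$ such that
\begin{gather*}
p_i\hat\pi_i=\pi_ip,\qquad c_i\hat\pi_i=c,\qquad q_i\hat\pi_i=\pi_iq,\\
\pr_1\nu=\north\ell p,\qquad\pr_2\nu=c,\qquad b\nu=\south\ell q.
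\end{gather*}
\item[(P)] For all $i,k\in2$, a $3$-fold copy $Z$ of $W_i$ and an arrow $q\colon Z\to V$ such that $\pi_iq=p$ and $\varepsilon\ell q=d_kc$.
\item[(M)] A $2$-fold copy $Z$ of $V$ and arrows $q\colon Z\to V$ and $\mu\colon Z\to M$ such that $\rho q=\rho p$, $\pr_1\mu=c$ and $\pr_2\mu=\chi\ell q$.
\end{enumerate}
A $T$-diagram in $\Set$ is \emph{standard} if its functor is the inclusion.
\end{Definition}

One should think of $V$ as the set of cells of a grid, of $W_0$ and $W_1$ as the two ways of pairing horizontal neighbours, and of $R$ as the set of rows. Item (S) encodes the vertical shift, (P) says that the pairs really have two elements, and (M) puts a marked tile in each row.

\begin{Lemma}\label{Lem:Bounded}
Suppose that $T$ has a good tiling of $\ZZ^2$ that uses all its tiles. Then some quotient system with a root contains a standard $T$-diagram and has a number of arrows bounded by a computable function of $|T|$. If the tiling is periodic, the root can be taken finite.
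\end{Lemma}

\begin{proof}
Let $\ell\colon V\to T$ be the tiling, where $V=\ZZ^2$. In the periodic case we take instead $V=(\ZZ/L\ZZ)^2$, for an even $L>N$ that is a period in both directions. Let $g(m,n)=\langle m,n+1\rangle$, and choose $v_*\in V$ with $\ell(v_*)=t_*$. Let $\alpha_i$ be the equivalence relation that pairs each cell of parity $i$ with its right neighbour. The classes of $\alpha_0\lor\alpha_1$ are the rows. Put
\[
\Lambda=\{\id_V,\ \alpha_0,\ \alpha_1,\ \alpha_0\lor\alpha_1\}.
\]
Every member of $\Lambda$ is invariant under $g$ and has more than $N$ classes.

For an equivalence relation $\psi$ on $V$ we write $X_\psi=V/\psi$, and we denote all canonical maps between these sets by $\pi$. If $\psi\supseteq\ker\ell$, we identify $X_\psi$ and $X_\psi\times2$ with colour sets. Starting from Example \ref{Exa:Colours}, we apply Lemma \ref{Lem:Adjoin} fourteen times. Surjectivity and non-injectivity of the maps in $\Phi$, condition (b), and the equations of Definition \ref{Def:Diagram} can be read off the definitions. We verify condition (a), recalling that the pushout of two surjections is the quotient by the join of their kernels.

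\emph{Step 1: item \textup{(G)}.} We adjoin the sets $X_\theta$ with $\theta\in\Lambda$, from the coarsest relation to the finest. We take $\sigma=\id$, and let $\Phi$ consist of the maps $\pi\colon X_\theta\to X_\psi$ such that either $\theta\subsetneq\psi\in\Lambda$ or $\psi=\theta\lor\ker\ell$. The pushout of the maps to $X_\psi$ and $X_{\psi'}$ is $X_{\psi\lor\psi'}$. It is either a set adjoined earlier or a colour set, and the legs are already arrows. We put $W_i=X_{\alpha_i}$ and $R=X_{\alpha_0\lor\alpha_1}$. The arrows $\eta_i$ exist because $\alpha_i\subseteq\ker(e_i\ell)$.

\emph{Step 2: item \textup{(S)}.} Let $\beta=\ker(\north\ell)$. For $\psi\in\Lambda$ or $\psi\supseteq\beta$, let $p_\psi\colon X_\psi\times2\to X_\psi$ be the projection, and define $q_\psi\colon X_\psi\times2\to X_{g\psi}$ by
\[
q_\psi(v/\psi,1)=g(v)/g\psi,\qquad q_\psi(v/\psi,0)=v_*/g\psi.
\]
If $\psi\supseteq\beta$, then $g\psi\supseteq\ker(\south\ell)\supseteq\ker\ell$, so $p_\psi$ and $q_\psi$ are surjections between colour sets.

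We adjoin the sets $X_\theta\times2$ with $\theta\in\Lambda$, in the same order as before, with $\sigma=\id\times s_2$. The set $\Phi$ consists of $p_\theta$, $q_\theta$ and the maps $\pi\times\id\colon X_\theta\times2\to X_\psi\times2$ such that either $\theta\subsetneq\psi\in\Lambda$ or $\psi=\theta\lor\beta$. We have $p_\theta\sigma=p_\theta$, and $(\pi\times\id)\sigma$ differs from $\pi\times\id$ by an automorphism of its codomain. So only the following pushouts need attention.
\begin{itemize}
\item The pushout of $p_\theta$ and $q_\theta\sigma^j$ is $1$, since $q_\theta\sigma^j$ collapses one half of $X_\theta\times2$, and this half meets every fibre of $p_\theta$.
\item The pushout of $q_\theta$ and $q_\theta\sigma$ is $1$, since each map collapses one half, and the $q_\theta$-fibre of $v_*/\theta$ meets both halves.
\item The pushout of $p_\theta$ and $\pi\times\id$ is $X_\psi$, with legs $\pi$ and $p_\psi$.
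\item The pushout of $q_\theta$ and $\pi\times\id$ is $X_{g\psi}$, with legs $\pi$ and $q_\psi$.
\item The pushout of the maps to $X_\psi\times2$ and $X_{\psi'}\times2$ is $X_{\psi\lor\psi'}\times2$, with the canonical legs.
\end{itemize}
All these legs are already arrows. The projection $c$ onto $2$ is an arrow, since it factors through $X_{\theta\lor\beta}\times2$. We put $\hat V=V\times2$, $\hat W_i=W_i\times2$ and $\nu=(\north\ell)\times\id$.

\emph{Step 3: item \textup{(P)}.} For $i,k\in2$ we adjoin a copy of $W_i\times3$, with $\sigma=\id\times s_3$ and $\Phi=\{q,c\}$. Here $q(w,0)$ is the element of parity $k$ of the pair $w$, and $q(w,1)=q(w,2)$ is the other element. For $j\in\{1,2\}$, the maps $q$ and $q\sigma^j$ identify different pairs of indices, so their pushout is $W_i$, with both legs $\pi_i$. All the maps $c\sigma^j$ have the same kernel. Their pushout with $q$ is $2$, and the legs are $\varepsilon\ell$ and a surjection between colour sets.

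\emph{Step 4: item \textup{(M)}.} Since the tiling is good, we can choose a cell $a(r)$ with a marked tile in each row $r$. We adjoin a new copy of $V\times2$, with $\sigma=\id\times s_2$ and $\Phi=\{p,q,\mu\}$, where
\[
q(v,0)=v,\qquad q(v,1)=a(\rho v),\qquad\mu(z)=\langle c(z),\chi\ell q(z)\rangle.
\]
The fibres of $\mu$ are $V\times\{1\}$ and the marked and unmarked parts of $V\times\{0\}$. The fibres of $q$ are the sets $(r\times\{1\})\cup\{\langle a(r),0\rangle\}$ for $r\in R$, and singletons. This gives the following pushouts:
\[
\begin{array}{c|cccccc}
\text{maps}&p,\ q\sigma^j&q,\ q\sigma&p,\ \mu\sigma^j&q,\ \mu&q,\ \mu\sigma&\mu,\ \mu\sigma\\ \hline
\text{pushout}&R&R&1&2&1&2
\end{array}
\]
In the first two cases both legs are $\rho$. In the fourth they are $\chi\ell$ and $\pr_2$, and in the last they are $\pr_1$ and $s_2\pr_1$.

\emph{Step 5: the root.} We adjoin the product of all the objects constructed so far, with $\sigma=\id$ and with the projections as $\Phi$. The pushout of two distinct projections is $1$.

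Each application of Lemma \ref{Lem:Adjoin} to a system with $n$ arrows adds at most $3+3n|\Phi|$ arrows, and we always have $|\Phi|\leq N+14$. This gives the required bound. In the periodic case all the sets are finite.
\end{proof}

\begin{Definition}
A \emph{$T$-algebra} is a finite expansion $\A$ of a flat ortholattice such that:
\begin{enumerate}[1.]
\item $\{0,1\}$ is the universe of a subalgebra $\A_1$, and every subalgebra of $\A$ is simple or isomorphic to $\A_1^2$.
\item There is a $T$-diagram in the opposite of the category of all algebras of the type of $\A$, whose objects are subalgebras of $\A$. In it the colour set $1$ is interpreted as $\A_1$, the colour set $2$ as a copy of $\A_1^2$, and $s_2$ as the exchange of the two factors.
\end{enumerate}
\end{Definition}

Condition 2 asks for finitely many embeddings between subalgebras of $\A$, subject to finitely many conditions on compositions, pullbacks and equalizers. So it is decidable whether $\A$ is a $T$-algebra. By condition 1 and J\'onsson's Lemma, $\VVV(\A)=\ISP(\A)$ and this variety is semisimple.

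\begin{Theorem}\label{Thm:Forth}
From a marked tile set $T$ one can compute a finite list $\mathcal A(T)$ of $T$-algebras with the following property. If $T$ has a good tiling of $\ZZ^2$ that uses all its tiles, then $\BA$ has a non-trivial contextual translation into $\VVV(\A)$ for some $\A\in\mathcal A(T)$. If the tiling is periodic, we may also require that the translation is finite and that $\VVV(\A^d)$ is equivalent to a variety of expansions of Boolean algebras.
\end{Theorem}

\begin{proof}
Let $n$ be the bound of Lemma \ref{Lem:Bounded}. Up to isomorphism and renaming of symbols, there are finitely many $T$-algebras with at most $2n+2$ elements whose additional operations are pairwise distinct and have arity at most $2n+3$. Let $\mathcal A(T)$ list them.

Given a tiling as in the statement, let $\CC$ be the system provided by Lemma \ref{Lem:Bounded}. The functor $S$ turns the $T$-diagram in $\CC$ into one of the kind required in a $T$-algebra. Together with Lemma \ref{Lem:Structure}, this shows that $\A(\CC)$ is a $T$-algebra. It satisfies the bounds, so it occurs in the list. The conclusion follows from Theorem \ref{Thm:Realization}.
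\end{proof}

\section{From right adjoints to tilings}

We turn to the converse. Here we have no control over the right adjoint, and we use only the fact that it preserves the finitely many limits specified in a $T$-diagram.

\begin{Lemma}\label{Lem:Standard}
If there is a standard $T$-diagram, then $T$ has a good tiling of $\ZZ\times\omega$ with $t_*$ at the origin. If its set $V$ is finite, then $T$ has a periodic tiling.
\end{Lemma}

\begin{proof}
In an $n$-fold copy $Z$ of $Y$, every fibre of $p$ is an orbit of $\sigma$, and contains exactly one element for each value of $c$. So we can identify $Z$ with $Y\times n$ through $\langle p,c\rangle$. By the parity of $v\in V$ we mean that of $\ell(v)$.

In (P) the map $q$ is surjective and $\pi_iq=p$. Hence the fibre of $\pi_i$ over $w$ consists of $q(w,0)$, $q(w,1)$ and $q(w,2)$, and $q(w,0)$ is its only element of parity $k$. As this holds for both values of $k$, every fibre of $\pi_i$ has exactly one element of each parity. For $v$ of parity $i$, let $f(v)$ be the other element of the $\pi_i$-fibre of $v$. Then $f$ is a permutation of $V$: its inverse sends $v$ to the other element of its $\pi_{1-i}$-fibre. By (G), the orbits of $f$ are the fibres of $\rho$, and
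\[
\east\ell(v)=e_i\ell(v)=e_i\ell(fv)=\west\ell(fv).
\]

In (M), the element $\mu(v,1)$ of $M$ has first component $1$, so its second component is also $1$. Thus $q(v,1)$ carries a marked tile and lies in the $f$-orbit of $v$.

Using (S), put $g(v)=q(v,1)$. We have $\hat\pi_i(v,1)=\langle\pi_iv,1\rangle$ and $\nu(v,1)=\langle\north\ell(v),1\rangle$. Therefore
\[
\pi_ig(v)=q_i(\pi_iv,1)\qquad\text{and}\qquad\south\ell(gv)=\north\ell(v).
\]
By the first equation $g$ preserves $\ker\pi_i$, and by the second it preserves parity. Hence $gf=fg$.

It follows that $\langle m,n\rangle\mapsto\ell(f^mg^nv)$ is a good tiling of $\ZZ\times\omega$ for every $v\in V$. Since $\ell$ is surjective, we can choose $v$ with $\ell(v)=t_*$. If $V$ is finite, we choose instead a periodic point $v$ of $g$. The tiling then extends to a periodic tiling of $\ZZ^2$.
\end{proof}

The next lemma allows us to pass to a standard diagram. Its proof uses the familiar characterization of ultrafilters by partitions into three blocks \cite{GH70}.

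\begin{Lemma}\label{Lem:Ultrafilter}
Let $F$ be the functor of a $T$-diagram in $\Set$. Suppose that $F(1)$ is a singleton and $F(s_2)\neq\id$. Then there are surjections $\zeta_n\colon F(n)\to n$, natural in the colour set $n$.
\end{Lemma}

\begin{proof}
The maps $F(s_2)$ and $F(s_3)$ have a single orbit each. So $F(2)$ has two elements, which $F(s_2)$ exchanges. Fix a bijection $\zeta\colon F(2)\to2$. For $x\in F(n)$ and a non-empty proper subset $J$ of $n$ with characteristic function $h_J$, put $m_x(J)=\zeta(F(h_J)x)$. Put also $m_x(\emptyset)=0$ and $m_x(n)=1$. Then
\[
m_x(n\smallsetminus J)=1-m_x(J)\qquad\text{and}\qquad m_{F(h)x}(J')=m_x(h^{-1}J')
\]
for every surjection $h\colon n\to n'$ and every $J'\subseteq n'$.

For $x\in F(3)$, the number $k=\sum_{i<3}m_x(\{i\})$ does not depend on $x$, since $F(3)$ is a single orbit. It is neither $0$ nor $3$, for otherwise $F(h_{\{0\}})\colon F(3)\to F(2)$ would not be surjective. Replacing $\zeta$ by the other bijection changes $k$ into $3-k$, so we may assume $k=1$.

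Now let $x\in F(n)$. In every partition of $n$ into two or three non-empty blocks, exactly one block has $m_x$-value $1$. Hence $m_x$ is additive, and is concentrated at a single element $\zeta_n(x)$. The maps $\zeta_n$ are natural by the second equation above. They are surjective because $F(n)\neq\emptyset$ and they commute with all permutations.
\end{proof}

\begin{Theorem}\label{Thm:Back}
Let $\A$ be a $T$-algebra. Suppose that $\GG$ is either a non-trivial right adjoint $\VVV(\A)\to\BA$ or a faithful right adjoint $\VVV(\A^d)\to\BA$. Then $T$ has a good tiling of $\ZZ\times\omega$ with $t_*$ at the origin. If $\GG$ is finitary, then $T$ has a periodic tiling.
\end{Theorem}

\begin{proof}
We first show that $\GG$ does not send the automorphism interpreting $s_2$ to the identity. This is clear if $\GG$ is faithful. In the other case, $\A_1$ is the initial algebra of $\VVV(\A)$, so $\GG(\A_1)$ has a homomorphism to every value of $\GG$ and must be non-trivial. The automorphism in question is sent to the exchange of the factors of $\GG(\A_1)^2$, which is not the identity.

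By Theorem \ref{Thm:Mo} we may assume that $\GG$ is induced by a translation $\langle\btau,\Theta\rangle$. For finite $\B$, the set $\Theta(\B)$ is closed in the Stone space $B^\kappa$. Its operations are continuous, since every term has finitely many variables. Homomorphisms act coordinatewise, and so induce continuous maps. Moreover, $\GG$ preserves embeddings, pullbacks and equalizers. It does so topologically as well, since continuous bijections between Stone spaces are homeomorphisms. By Theorem \ref{Thm:Stone}, the $T$-diagram of $\A$ is thus turned into a $T$-diagram $F$ in $\Set$, in which $F(s_2)\neq\id$. Its sets are finite if $\GG$ is finitary.

Every algebra in the diagram contains $\A_1$, and all embeddings fix $\A_1$. So every set of $F$ has a surjection to $F(1)$, and these surjections commute with all arrows. Choose an element of $F(2)$ moved by $F(s_2)$, and let $o$ be its image in $F(1)$. Passing to the fibres over $o$ preserves surjections, pushouts and coequalizers. We may therefore assume that $F(1)$ is a singleton.

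Now replace each $F(n)$ by $n$, composing the arrows that enter it with the map $\zeta_n$ of Lemma \ref{Lem:Ultrafilter}. By naturality, the equations of Definition \ref{Def:Diagram} remain true. The colimits in (G), (S), (P) and (M) do not involve colour sets. Hence we obtain a standard $T$-diagram, and Lemma \ref{Lem:Standard} applies.
\end{proof}

\section{Complexity of adjunctions}

To combine the two halves of the correspondence, we put the recurrence problem of Theorem \ref{Thm:Tilings} in the required form.

\begin{Lemma}\label{Lem:Recurrence}
From an instance $\langle T_0,t_0\rangle$ of the recurrence problem one can compute a finite list of marked tile sets such that:
\begin{enumerate}[\normalfont (i)]
\item If the instance is positive, some member of the list has a good tiling of $\ZZ^2$ that uses all its tiles.
\item If some member of the list has a good tiling of $\ZZ\times\omega$ with its distinguished tile at the origin, the instance is positive.
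\end{enumerate}
\end{Lemma}

\begin{proof}
We label every cell with a parity, a sign in $\{-,0,+\}$, a content in $T_0\cup\{\text{blank}\}$ and a bit, subject to the following rules.
\begin{itemize}
\item Parities and signs are constant in each column. Horizontal neighbours have opposite parities, and their signs are $\langle-,-\rangle$, $\langle-,0\rangle$, $\langle0,+\rangle$ or $\langle+,+\rangle$.
\item If the content of a cell is in $T_0$, then its right and upper neighbours have contents in $T_0$ that match it.
\item A cell of sign $-$ has bit $0$. A cell of sign $0$ has bit $1$ exactly when its content is $t_0$. If $\langle m+1,n\rangle$ has sign $+$, then it has the same bit as $\langle m,n+1\rangle$.
\end{itemize}
These rules concern $2\times2$ blocks. Take the legal blocks as tiles, with $\north$, $\south$, $\east$ and $\west$ giving their top row, bottom row, right column and left column. Let $\varepsilon$ and $\chi$ be the parity and the bit of the lower left cell. Our list consists of all marked tile sets formed by a subset of these tiles and a distinguished tile whose lower left cell has sign $0$ and is not blank.

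Suppose that a labelling of $\ZZ\times\omega$ obeys the rules, and that the origin has sign $0$ and is not blank. Then the contents tile $\omega\times\omega$. The cell $\langle m,n\rangle$ has bit $1$ exactly when $m\geq0$ and $\langle0,m+n\rangle$ has content $t_0$. So every row contains the bit $1$ if and only if $t_0$ occurs infinitely often in $\{0\}\times\omega$. This proves (ii).

For (i), extend a recurring tiling of $\omega\times\omega$ by blanks. Give $\langle m,n\rangle$ the parity and the sign of $m$, and define the bits as just described. This yields a good tiling of $\ZZ^2$. The tiles that it uses, with the one at the origin distinguished, form a member of the list.
\end{proof}

\begin{Theorem}\label{Thm:Main}
Consider the following problems about a finite algebra $\A$.
\begin{enumerate}[\normalfont 1.]
\item The existence of a non-trivial right adjoint $\VVV(\A)\to\BA$, or equivalently of a non-trivial contextual translation of $\BA$ into $\VVV(\A)$, is $\Sigma^1_1$-complete.
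\item The existence of a non-trivial finitary right adjoint $\VVV(\A)\to\BA$, or equivalently of a non-trivial finite translation, is $\Sigma^0_1$-complete.
\end{enumerate}
The same holds for $\QQQ(\A)$ in place of $\VVV(\A)$. All these problems remain complete when $\A$ is required to be an expansion of a modular ortholattice that generates a semisimple arithmetical variety.
\end{Theorem}

\begin{proof}
We begin with the upper bounds. Let $\mathsf Y$ be $\VVV(\A)$ or $\QQQ(\A)$. The consequence $\vDash_{\mathsf Y}$ is finitary. It is decidable on finite sets of equations, uniformly in $\A$, because the $n$-generated members of $\mathsf Y$ can be listed. A pair $\langle\btau,\Theta\rangle$ is a translation of $\BA$ exactly when suitable copies of $\Theta$ entail the following equations in $\mathsf Y$:
\begin{itemize}
\item for each equation of $\Theta$ and each Boolean operation $f$, the result of substituting $\btau(f)$ into that equation;
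\item for each $i<\kappa$ and each identity in a finite basis of $\BA$, the $i$-th component of its translation.
\end{itemize}
So the second problem is $\Sigma^0_1$.

For the first, we show that a non-trivial translation can be replaced by a countable one. Start with an index $i$ such that $\mathsf Y\nvDash\btau(0)_i\approx\btau(1)_i$, and build countable sets $I\subseteq\kappa$ and $\Theta'\subseteq\Theta$ in $\omega$ steps. At each step, add to $I$ the indices of the variables occurring in $\Theta'$ and in the terms $\btau(f)_j$ with $j\in I$. Add to $\Theta'$ finitely many equations that suffice for each of the above entailments concerning a member of $\Theta'$ or of $I$. Restricting $\btau$ to $I$ and $\Theta$ to $\Theta'$ gives a non-trivial translation. For countable $\kappa$, being a non-trivial translation is an arithmetical property of $\langle\btau,\Theta\rangle$. Hence the first problem is $\Sigma^1_1$.

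For the lower bounds, consider a finite list of marked tile sets. Let $\B_1,\dots,\B_k$ be all the members of the corresponding lists $\mathcal A(T)$. We give them a common type by making their additional symbols disjoint, and by interpreting in $\B_j$ the symbols of the other algebras as the constant $0$. We also add constants $c_1,\dots,c_k$, where $c_j$ is $1$ in $\B_j$ and $0$ in the other algebras. These changes do not affect term operations. Put $\A=\B_1\times\dots\times\B_k$. It is an expansion of a modular ortholattice. By J\'onsson's Lemma, the arithmetical variety $\VVV(\A)$ is semisimple and equals $\ISP(\B_1,\dots,\B_k)$.

\begin{fact}\label{Fact:Product}
There is a non-trivial (finite) translation of $\BA$ into $\VVV(\A)$ if and only if there is one into $\QQQ(\A)$, if and only if there is one into some $\VVV(\B_j)$.
\end{fact}

A non-trivial translation into $\VVV(\A)$ is also one into $\QQQ(\A)$, as these classes satisfy the same equations. Given a non-trivial translation into $\QQQ(\A)$, we have $\Theta(\A)\cong\prod_j\Theta(\B_j)$. So every $\Theta(\B_j)$ is a Boolean algebra and one of them is non-trivial. This gives a non-trivial translation into $\ISP(\B_j)=\VVV(\B_j)$. Finally, given a non-trivial translation into $\VVV(\B_j)$, replace every term $t$ in $\btau$ and on either side of an equation of $\Theta$ by $t\land c_j$, and add the equations $x^i\land c_j\approx x^i$. The new pair gives the same Boolean algebra on $\B_j$ and the trivial one on the other factors. So it is a non-trivial translation into $\VVV(\A)$. All three steps preserve finiteness, and the fact follows.

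Apply this construction to the list of Lemma \ref{Lem:Recurrence}. By Theorems \ref{Thm:Forth} and \ref{Thm:Back} and Fact \ref{Fact:Product}, the instance $\langle T_0,t_0\rangle$ is positive if and only if $\BA$ has a non-trivial translation into $\VVV(\A)$, and likewise for $\QQQ(\A)$. This proves part 1.

For part 2, given a tile set $T_0$, consider the tiles $\langle t,i\rangle\in T_0\times2$ with
\begin{align*}
\north\langle t,i\rangle&=\langle\north(t),i\rangle,&\south\langle t,i\rangle&=\langle\south(t),i\rangle,\\
\east\langle t,i\rangle&=\langle\east(t),1-i\rangle,&\west\langle t,i\rangle&=\langle\west(t),i\rangle,
\end{align*}
and $\varepsilon\langle t,i\rangle=\chi\langle t,i\rangle=i$. List all the marked tile sets formed by subsets of these tiles. Every tiling of $\ZZ^2$ by one of them is good and projects to a tiling by $T_0$. Conversely, a periodic tiling by $T_0$ lifts to a periodic tiling by a member of the list that uses all its tiles. By Theorems \ref{Thm:Forth} and \ref{Thm:Back} and Fact \ref{Fact:Product}, $T_0$ has a periodic tiling if and only if $\BA$ has a non-trivial finite translation into $\VVV(\A)$, and likewise for $\QQQ(\A)$.
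\end{proof}

\begin{Theorem}\label{Thm:Equivalence}
No algorithm decides, given a quasi-primal algebra $\A$, whether $\VVV(\A)$ is equivalent as a category to a variety of expansions of Boolean algebras.
\end{Theorem}

\begin{proof}
Given a tile set $T_0$, let $\B_1,\dots,\B_k$ be the algebras obtained from it in the last paragraph of the previous proof. If $T_0$ has a periodic tiling, then by Theorem \ref{Thm:Forth} some $\VVV(\B_j^d)$ is equivalent to a variety of expansions of Boolean algebras. Conversely, composing such an equivalence with the Boolean reduct functor gives a faithful finitary right adjoint $\VVV(\B_j^d)\to\BA$. Then $T_0$ has a periodic tiling by Theorem \ref{Thm:Back}. So an algorithm as in the statement, applied to $\B_1^d,\dots,\B_k^d$, would decide the periodic tiling problem.
\end{proof}

An adjunction that cannot be finitized is exhibited in \cite[Example 5.5]{Mo18}. Theorem \ref{Thm:Main} shows that between finitely generated varieties \emph{all} non-trivial translations may be very far from finite.

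\begin{Corollary}
There is a finite algebra $\A$ such that $\BA$ has a non-trivial contextual translation into $\VVV(\A)$, but no non-trivial hyperarithmetical one.
\end{Corollary}

\begin{proof}
The set of finite algebras that admit a non-trivial hyperarithmetical translation is $\Pi^1_1$, since this class is closed under existential quantification over hyperarithmetical sets \cite[4D.3]{Mos09}. It is therefore a proper subset of the $\Sigma^1_1$-complete set of Theorem \ref{Thm:Main}.
\end{proof}

We conclude by showing that the choice of classical logic as the source is inessential.

\begin{Corollary}\label{Cor:Sources}
Let $\mathsf X$ be a quasi-variety with a non-trivial finite member. Suppose that $\mathsf X$ has a term reduct in bounded distributive lattices or in commutative unital rings. Then Theorem \ref{Thm:Main} holds with $\mathsf X$ in place of $\BA$.
\end{Corollary}

\begin{proof}
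The pairs $\langle x,y\rangle$ with $x\land y=0$ and $x\lor y=1$, or the idempotents in the case of rings, form a Boolean algebra whose operations are given by terms. This is a finite translation of $\BA$ into $\mathsf X$. In the other direction, let $\bm M\in\mathsf X$ be finite and non-trivial. The Boolean power $\bm M[\B]$ consists of the $M$-indexed partitions of unity in $\B$, and it belongs to $\ISP(\bm M)$. This is a finite translation of $\mathsf X$ into $\BA$.

The two induced right adjoints are finitary and send non-trivial algebras to non-trivial ones. Composing with them, we see that a quasi-variety has a non-trivial (finitary) right adjoint to $\mathsf X$ exactly when it has one to $\BA$.
\end{proof}

The hypothesis holds for every non-trivial variety of Heyting algebras or of modal algebras, since each of them has a two-element member. In particular, it is $\Sigma^1_1$-complete to decide whether intuitionistic logic, or the modal logic $\mathcal S4$, has a non-trivial contextual translation into a given finite-valued algebraizable logic.

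\begin{thebibliography}{99}

\bibitem{AR94} J. Ad\'amek and J. Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem{Al23} R. N. Almeida. Polyatomic logics and generalised Blok--Esakia theory. arXiv:2212.14663.

\bibitem{Be98} C. Bergman. Categorical equivalence of algebras with a majority term. \emph{Algebra Universalis} 40:149--175, 1998.

\bibitem{BB98} C. Bergman and J. Berman. Algorithms for categorical equivalence. \emph{Math. Structures Comput. Sci.} 8:1--15, 1998.

\bibitem{Be08} G. M. Bergman. Colimits of representable algebra-valued functors. \emph{Theory Appl. Categ.} 20:334--404, 2008.

\bibitem{BH96} G. M. Bergman and A. O. Hausknecht. \emph{Cogroups and Co-rings in Categories of Associative Rings}. American Mathematical Society, 1996.

\bibitem{BP89} W. J. Blok and D. Pigozzi. Algebraizable logics. \emph{Mem. Amer. Math. Soc.} 77(396), 1989.

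\bibitem{BW17} M. R. Bridson and H. Wilton. Undecidability and the developability of permutoids and rigid pseudogroups. With an appendix by B. Steinberg. \emph{Forum Math. Sigma} 5, 2017. arXiv:1405.4368.

\bibitem{BS81} S. Burris and H. P. Sankappanavar. \emph{A Course in Universal Algebra}. Springer, 1981.

\bibitem{CD98} D. M. Clark and B. A. Davey. \emph{Natural Dualities for the Working Algebraist}. Cambridge University Press, 1998.

\bibitem{Fr66} P. Freyd. Algebra valued functors in general and tensor products in particular. \emph{Colloq. Math.} 14:89--106, 1966.

\bibitem{GH70} F. Galvin and A. Horn. Operations preserving all equivalence relations. \emph{Proc. Amer. Math. Soc.} 24:521--523, 1970.

\bibitem{Gi96} G. Gierz. Morita equivalence of quasi-primal algebras and sheaves. \emph{Algebra Universalis} 35:570--576, 1996.

\bibitem{GK72} Yu. Sh. Gurevich and I. O. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.} 13:319--321, 1972.

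\bibitem{Ha85} D. Harel. Recurring dominoes: making the highly undecidable highly understandable. \emph{Ann. Discrete Math.} 24:51--72, 1985.

\bibitem{HH01} R. Hirsch and I. Hodkinson. Representability is not decidable for finite relation algebras. \emph{Trans. Amer. Math. Soc.} 353:1403--1425, 2001.

\bibitem{Jo82} P. T. Johnstone. \emph{Stone Spaces}. Cambridge University Press, 1982.

\bibitem{Ka83} G. Kalmbach. \emph{Orthomodular Lattices}. Academic Press, 1983.

\bibitem{Mc96} R. McKenzie. An algebraic version of categorical equivalence for varieties and more general algebraic categories. In \emph{Logic and Algebra}, pages 211--243. Marcel Dekker, 1996.

\bibitem{Mo18} T. Moraschini. A logical and algebraic characterization of adjunctions between generalized quasi-varieties. \emph{J. Symbolic Logic} 83:899--919, 2018.

\bibitem{Mos09} Y. N. Moschovakis. \emph{Descriptive Set Theory}. Second edition. American Mathematical Society, 2009.

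\bibitem{St03} B. Steinberg. The uniform word problem for groups and finite Rees quotients of $E$-unitary inverse semigroups. \emph{J. Algebra} 266:1--13, 2003.

\bibitem{WWZ26} J. Wang, M. Wang and W. Zuluaga Botero. A categorical equivalence for monadic algebras of first-order substructural logics motivated by Kalman's construction. arXiv:2601.22023.

\end{thebibliography}

\end{document}
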